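# The representation metric and the Bures metric beyond injective range algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhat and Mukherjee proved that their representation metric $\gamma$ and the Bures metric $\beta$ satisfy $\gamma=\beta\sqrt{4-\beta^2}$ on unital completely positive maps into an injective C\*-algebra. We prove the inequality $\le$ for every range algebra. We extend the identity to every von Neumann algebra by using the decomposable norm. We show that the original identity holds for all maps from $A$ into a von Neumann algebra $M$ exactly when $M$ is injective or $\dim A\le2$. For non-injective $M$ we determine all possible values of $(\beta,\gamma)$ when $A$ is infinite-dimensional and nuclear, and when $A=C^*(\mathbb F_\infty)$. Finally, $\gamma$ can violate the triangle inequality, even for a commutative range algebra.

## 1. Introduction

C\*-algebras and \*-homomorphisms are unital, and "ucp" means unital completely positive. For a Hilbert module $E$, we write $\mathcal L(E)$ for its adjointable operators. Let $\phi_1,\phi_2\in\mathrm{UCP}(A,B)$.

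* A *common representation* consists of a Hilbert $B$-module $E$, a \*-homomorphism $\sigma:A\to\mathcal L(E)$, and vectors $\xi_1,\xi_2$ with $\phi_i=\langle\xi_i,\sigma(\cdot)\xi_i\rangle$.
* A *joint representation* has two \*-homomorphisms $\sigma_1,\sigma_2$ and one vector $\xi$, with $\phi_i=\langle\xi,\sigma_i(\cdot)\xi\rangle$.

Taking infima over common and joint representations respectively, put
$$\beta=\inf\|\xi_1-\xi_2\|\in[0,\sqrt2],\qquad \gamma=\inf\|\sigma_1-\sigma_2\|_{cb}.$$
Let $f(b)=b\sqrt{4-b^2}$. This is an increasing bijection $[0,\sqrt2]\to[0,2]$, and $f(2\sin\frac\theta2)=2\sin\theta$.

### Previous results

The distance $\beta$ on completely positive maps is due to Kretschmann, Schlingemann and Werner [KSW]. Bhat and Sumesh [BS] developed its module form and proved that it is a metric for von Neumann range algebras. The main theorem of Bhat and Mukherjee [BM, Theorem 6.12] is that
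$$\gamma=f(\beta)\tag{BM}$$
when $B$ is injective. They show that (BM) can fail when $B$ is the unitized algebra of compact operators. They leave open whether (BM) holds for von Neumann algebras, and whether $\gamma$ always satisfies the triangle inequality. I know of no later improvement of their theorem and no answer to either question.

There are related characterizations by other quantities.

* Haagerup [H2] characterized injectivity of $M$ by equality of the cb and decomposable norms of all linear maps $\mathbb C^n\to M$. Okayasu [O] recently showed that $n=3$ suffices.
* Pisier [P] characterized nuclearity through completely bounded derivations. Pisier and Roydor [PR, §13] characterize injectivity of $M$ through derivations and homomorphisms into $\mathbb B(H)\bar\otimes M$.
* Kavruk [Ka] characterized the weak expectation property (WEP) by Riesz interpolation.

### New results

For a \*-preserving map $T$ between C\*-algebras, Haagerup's decomposable norm is
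$$\|T\|_{dec}=\inf\{\|S_1(1)+S_2(1)\|:\ T=S_1-S_2,\ S_i\text{ completely positive}\}\ \ge\ \|T\|_{cb}.$$
Define $\gamma_{dec}$ like $\gamma$, using the decomposable norm of $\sigma_1-\sigma_2:A\to\mathcal L(E)$.

**Theorem A.** *Let $A,B$ be C\*-algebras and $\phi_1,\phi_2\in\mathrm{UCP}(A,B)$.*

1. *Always, $\gamma\le\gamma_{dec}\le f(\beta)$.*
2. *$\gamma_{dec}=f(\beta)$ if $B$ is any von Neumann algebra, or if $\dim A<\infty$.*
3. *$\gamma=\gamma_{dec}=f(\beta)$ if $B$ is injective, or if $\dim A\le2$, or if $\dim A<\infty$ and $B$ has the WEP.*
4. *$\beta\le\gamma$ if $A$ is nuclear and $B$ is a von Neumann algebra.*

The first case of (3) recovers the theorem of [BM], without the Choi–Li dilation theorem used there.

**Theorem B.**

1. *Let $M$ be a von Neumann algebra. Then (BM) holds on $\mathrm{UCP}(A,M)$ if and only if $M$ is injective or $\dim A\le2$. Otherwise, for every $b\in(0,\sqrt2]$ there is a pair with $\beta=b$ and $\gamma<f(b)$.*
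2. *A C\*-algebra $B$ has the WEP if and only if (BM) holds on $\mathrm{UCP}(M_5,M_k(B))$ for all $k$.*

Let $\mathcal R(A,M)$ be the set of all values of $(\beta,\gamma)$ on pairs in $\mathrm{UCP}(A,M)$.

**Theorem C.** *In (1) and (2), let $M$ be any non-injective von Neumann algebra.*

1. *If $A$ is nuclear and infinite-dimensional, then*
$$\mathcal R(A,M)=\{(b,g):0\le b\le\sqrt2,\ b\le g\le f(b)\}.$$
2. *For the full free group C\*-algebra,*
$$\mathcal R(C^*(\mathbb F_\infty),M)=\{(0,0)\}\cup\{(b,g):0<b\le\sqrt2,\ 0<g\le f(b)\}.$$
3. *If $A$ is not nuclear, there is a von Neumann algebra $P$ admitting pairs of \*-homomorphisms $A\to P$ with $\beta=\sqrt2$ and $\gamma$ arbitrarily small. Thus Theorem A(4) characterizes nuclearity.*

**Theorem D.** *For $B=C(\mathbb N\cup\{\infty\})$ there is a C\*-algebra $A\subset M_2(B)$ such that $\gamma$ violates the triangle inequality on $\mathrm{UCP}(A,B)$, by an arbitrarily large factor.*

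Theorems B(1) and D answer the two questions of [BM] stated above.

## 2. Preliminaries

We write $d(x,Z)$ for the norm distance from $x$ to a set $Z$, and $\mathrm{Tr}:M_n(D)\to D$ for the sum of the diagonal entries. A *tracial* algebra is a von Neumann algebra with a faithful normal tracial state $\tau$.

**Lemma 1.**

(a) *Composing $\phi_1,\phi_2$ on the left with a ucp map increases neither $\beta$ nor $\gamma$. Composing on the right does not increase $\beta$.*

(b) *For maps into a product $\prod_m B_m$, each of $\beta,\gamma$ is the supremum of its values on the coordinates.*

(c) *Suppose $A$ has a self-adjoint element with at least $n$ spectral points. For every pair in $\mathrm{UCP}(\mathbb C^n,B)$ there is a pair in $\mathrm{UCP}(A,B)$ with the same $\beta$ and no larger $\gamma$.*

*Proof.* (a) Let $(F,\zeta)$ be the GNS module of the ucp map. For left composition use $E\otimes_BF$, the vectors $\xi\otimes\zeta$, and the actions $\sigma(\cdot)\otimes1$. For right composition use $F\otimes_\sigma E$ and the vectors $\zeta\otimes\xi_i$.

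(b) One inequality follows from (a). For the other, choose nearly optimal modules $E_m$ and use the module of bounded sequences in $\prod_m E_m$.

(c) Functional calculus and extension of states give ucp maps $j:\mathbb C^n\to A$ and $r=(\omega_1,\dots,\omega_n):A\to\mathbb C^n$ with $rj=\mathrm{id}$. By (a), the pair $\phi_1r,\phi_2r$ has the same $\beta$.

Choose representations $\pi_l$ on one Hilbert space $K$, and one unit vector $\zeta$, with $\omega_l=\langle\zeta,\pi_l(\cdot)\zeta\rangle$. Suitable unitary conjugates of the direct sum of the GNS representations will do. Put $\Pi=(\pi_l):A\to\mathbb B(K)\otimes\mathbb C^n$. A joint representation of $\phi_1,\phi_2$ gives one of $\phi_1r,\phi_2r$ on $K\otimes E$, with actions $(\mathrm{id}\otimes\sigma_i)\Pi$ and vector $\zeta\otimes\xi$. The cb distance does not increase. ∎

For von Neumann algebras, write $N\prec M$ if $N$ is isomorphic to a unital von Neumann subalgebra of a corner $eMe$ that is the range of a conditional expectation, not necessarily normal. This relation is transitive. The ucp map $x\mapsto x+\omega(x)(1-e)$, with $\omega$ a state on $N$, has a ucp left inverse. So Lemma 1(a) gives
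$$N\prec M\ \Longrightarrow\ \mathcal R(A,N)\subset\mathcal R(A,M).\tag{1}$$

## 3. Proof of Theorem A

### The upper bound

The next lemma applies Kreĭn's norm-preserving self-adjoint extension [Kr], in the explicit form of [DKW], to a Cayley transform. The explicit formula works in every Hilbert module.

**Lemma 2.** *Let $\xi,\eta\in E$ satisfy $\langle\xi,\xi\rangle=\langle\eta,\eta\rangle=1$ and $\|\xi-\eta\|<2\sin\frac\theta2$, where $0<\theta<\pi$. There is a unitary $u\in\mathcal L(E)$ with $u\xi=\eta$ and $\mathrm{Re}\,u\ge\cos\theta$.*

*Proof.* Regard vectors as adjointable maps $B\to E$. Put $p=(\xi+\eta)/2$, $q=(\eta-\xi)/(2i)$ and $t=\tan\frac\theta2$. Then $p^*p+q^*q=1$, $p^*q$ is self-adjoint, and $\|q\|<\sin\frac\theta2$. Define
$$e=p(p^*p)^{-1/2},\qquad w=q(p^*p)^{-1/2},\qquad a=e^*w,\qquad z=w-ea.$$
We have $e^*e=1$, $a=a^*$, $e^*z=0$, $a^2+z^*z=w^*w$ and $\|w\|<t$. Hence $k=z(t^2-a^2)^{-1/2}$ is a contraction with $e^*k=0$, so $kk^*\le1-ee^*$.

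Consider the self-adjoint operator
$$h=eae^*+ze^*+ez^*-za(t^2-a^2)^{-1}z^*.$$
Then $he=w$, so $hp=q$. Expanding shows that
$$t\pm h=\big(e(t\pm a)\pm z\big)(t\pm a)^{-1}\big(e(t\pm a)\pm z\big)^*+t(1-ee^*-kk^*)\ge0.$$
Thus $\|h\|\le t$. Since $\xi=(1-ih)p$ and $\eta=(1+ih)p$, the unitary $u=(1+ih)(1-ih)^{-1}$ sends $\xi$ to $\eta$. Finally, $\mathrm{Re}\,u=(1-h^2)(1+h^2)^{-1}\ge\cos\theta$. ∎

**Lemma 3.** *Let $u$ be a unitary in a C\*-algebra with $\mathrm{Re}\,u\ge\cos\theta$, where $0<\theta\le\pi/2$. Then $a\mapsto u^*au-a$ has decomposable norm at most $2\sin\theta$.*

*Proof.* Let $t=\tan\frac\theta2\le1$ and $v_\pm=\frac12\big(t^{1/2}(u+1)\pm t^{-1/2}(u-1)\big)$. Then $u^*au-a=v_+^*av_+-v_-^*av_-$, and
$$v_+^*v_++v_-^*v_-=t(1+\mathrm{Re}\,u)+t^{-1}(1-\mathrm{Re}\,u)\le t(1+\cos\theta)+t^{-1}(1-\cos\theta)=2\sin\theta.\qquad∎$$

*Proof of A(1).* If $\beta<2\sin\frac\theta2$, Lemma 2 turns a suitable common representation into a joint representation $(E,\sigma,u^*\sigma u,\xi_1)$. For $\theta\le\pi/2$, Lemma 3 gives $\gamma_{dec}\le2\sin\theta$. This proves the claim when $\beta<\sqrt2$. When $\beta=\sqrt2$, use the trivial bound $\|\sigma_1-\sigma_2\|_{dec}\le2$. ∎

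### The lower bounds

We use Christensen's distance formula [Ch]: for a C\*-algebra $D\subset\mathbb B(K)$ and $z\in\mathbb B(K)$, the cb norm of $a\mapsto az-za$ on $D$ equals $2d(z,D')$. The next argument follows [BM, §6].

**Lemma 4.** *Let $\pi_1,\pi_2$ be representations of a C\*-algebra on $K$ with $\|\pi_1-\pi_2\|_{cb}<2\sin\theta$, where $0<\theta\le\pi/2$. There is a unitary $V$ with $\pi_1(\cdot)V=V\pi_2(\cdot)$ and $\|1-V\|\le2\sin\frac\theta2$.*

*Proof.* Apply the distance formula to the range of $\pi_1\oplus\pi_2$ and the matrix unit $e_{12}$, and take the $(1,2)$ corner. This gives an intertwiner $X$ with $\|1-X\|<\sin\theta$. So $X=V|X|$ with $V$ a unitary intertwiner, and $\|V^*-|X|\|<\sin\theta$. Testing on approximate eigenvectors of $V^*$ shows that each point of its spectrum has distance less than $\sin\theta$ from $[0,\infty)$. Its argument therefore lies in $(-\theta,\theta)$. ∎

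For $B\subset D$, write $\beta_D$ for the Bures distance of $\phi_1,\phi_2$ as maps into $D$. We claim that for every faithful representation $B\subset\mathbb B(H)$,
$$f(\beta_{\mathbb B(H)})\le\gamma,\qquad f(\beta_{B''})\le\gamma_{dec}.\tag{2}$$

Given a joint representation, put $K=E\otimes_BH$ and $\pi_i=\sigma_i\otimes1$. Let $L:H\to K$ be the isometry $h\mapsto\xi\otimes h$. If $\|\sigma_1-\sigma_2\|_{cb}<2\sin\theta$, take $V$ from Lemma 4. Then $(\mathbb B(H,K),\pi_1,L,VL)$ is a common representation over $\mathbb B(H)$, so $\beta_{\mathbb B(H)}\le2\sin\frac\theta2$. As $f\le2$, this proves the first inequality.

For the second, $B'$ acts on $K$ by $b\mapsto1\otimes b$, commuting with $\mathcal L(E)\otimes1$. Each completely positive $S:A\to\mathcal L(E)$ therefore gives a completely positive map
$$\widehat S:A\otimes_{\max}B'\to\mathbb B(K),\qquad a\otimes b\mapsto S(a)\otimes b.$$
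The maps $\widehat\sigma_i$ are representations, and $\|\widehat\sigma_1-\widehat\sigma_2\|_{cb}\le\|\sigma_1-\sigma_2\|_{dec}$. Applied to them, Lemma 4 gives a $V$ that also commutes with $1\otimes B'$. So $L$ and $VL$ lie in the Hilbert $B''$-module
$$\widetilde E=\{T\in\mathbb B(H,K):Tb=(1\otimes b)T\text{ for all }b\in B'\}.$$
This proves (2).

**Lemma 5.** *If $\dim A<\infty$, then $\beta_B=\beta_{B^{**}}$.*

*Proof.* Embed $A$ in $M_n$ and compose with a conditional expectation. By Lemma 1(a), we may assume $A=M_n$. Let $C_i=[\phi_i(e_{kl})]_{k,l}$. For $D=B$ or $D=B^{**}$,
$$\beta_D^2=\inf\left\{\|2-2\,\mathrm{Re}\,\mathrm{Tr}Z\|:\ Z\in M_n(D),\ \begin{pmatrix}C_1&Z\\Z^*&C_2\end{pmatrix}\ge0\right\}.$$
Indeed, a common representation gives such a block matrix as the Gram matrix of the vectors $\sigma(e_{1k})\xi_i$. Conversely, such a matrix is the Gram matrix of the columns $\zeta_{i,k}$ of its square root. One then takes $\xi_i=\sum_k\delta_k\otimes\zeta_{i,k}\in\mathbb C^n\otimes D^{2n}$.

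Every $Z=C_1^{1/2}WC_2^{1/2}$ with $\|W\|\le1$ is admissible, and over $B^{**}$ every admissible $Z$ has this form. Let $\mathcal K\subset B$ be the convex set of values of $2-2\,\mathrm{Re}\,\mathrm{Tr}Z$ obtained from contractions $W\in M_n(B)$. By Goldstine's theorem, all values over $B^{**}$ lie in the weak\* closure of $\mathcal K$. By Hahn–Banach separation, $\mathcal K$ and this closure have the same distance from $0$. Hence $\beta_B\le\beta_{B^{**}}$, and Lemma 1(a) gives the reverse inequality. ∎

*Proof of A(2).* For von Neumann algebras, combine A(1) with (2). If $\dim A<\infty$, use the universal representation of $B$ and Lemma 5 as well. ∎

*Proof of A(3).* If $B$ is injective, Lemma 1(a) gives $\beta\le\beta_{\mathbb B(H)}$. If $B$ has the WEP, there is a ucp map $\mathbb B(H)\to B^{**}$ fixing $B$. Then, for $\dim A<\infty$, we again get $\beta=\beta_{B^{**}}\le\beta_{\mathbb B(H)}$. In both cases, A(1) and (2) finish the proof.

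The case $A=\mathbb C$ is trivial. If $A=\mathbb C^2$, then $T=\sigma_1-\sigma_2$ has the form
$$T(a_1,a_2)=(a_1-a_2)h=(a_1h_++a_2h_-)-(a_1h_-+a_2h_+)$$
with $h$ self-adjoint. Thus $\|T\|_{dec}\le2\|h\|=\|T\|$. So $\gamma=\gamma_{dec}$, and A(2) applies. ∎

*Proof of A(4).* By Haagerup [H1, Theorem 3.1], there is a net $\Delta_\alpha$ of convex combinations $\sum_j\lambda_ja_j^*\otimes a_j$, with $\|a_j\|\le1$, such that:

* $a\Delta_\alpha-\Delta_\alpha a\to0$ weakly in the projective tensor product, for all $a\in A$;
* $\sum_j\lambda_ja_j^*a_j\to1$ weakly.

Take a joint representation, put $g=\|\sigma_1-\sigma_2\|_{cb}$, and keep the notation from the proof of (2), with $B=B''$. Let $X$ be a weak\* cluster point of $\sum_j\lambda_j\pi_1(a_j)^*\pi_2(a_j)$. It is a contraction commuting with $1\otimes B'$, and $\pi_1(\cdot)X=X\pi_2(\cdot)$. Passing to the limit in $\sum_j\lambda_j|\pi_1(a_j)-\pi_2(a_j)|^2\le g^2$ gives $2-2\,\mathrm{Re}\,X\le g^2$.

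In $\widetilde E\oplus\widetilde E$, with action $\pi_1\oplus\pi_2$, the vectors $L\oplus0$ and $XL\oplus(1-X^*X)^{1/2}L$ represent $\phi_1$ and $\phi_2$. Their squared distance is $\|L^*(2-2\,\mathrm{Re}\,X)L\|\le g^2$. ∎

## 4. Tools for non-injective algebras

Our examples exploit the fact that $\gamma$ can be estimated using the full commutant, whereas $\beta$ depends on a relative commutant. Part (a) below is a form of the intertwiner formula of [BS].

**Lemma 6.** *Let $M\subset\mathbb B(H)$ be a von Neumann algebra, $P=\mathbb B(K)\bar\otimes M$, and $\sigma:A\to P$ a \*-homomorphism. Let $v_1,v_2:H\to K\otimes H$ be isometries with entries in $M$, and put $\phi_i=v_i^*\sigma(\cdot)v_i\in\mathrm{UCP}(A,M)$.*

(a) *For every state $\rho$ of $M$,*
$$2-2\sup\{|\rho(v_1^*cv_2)|:c\in\sigma(A)'\cap P,\ \|c\|\le1\}\ \le\ \beta^2\ \le\ \|v_1-v_2\|^2.$$

(b) *If $v_2=uv_1$ for a unitary $u\in P$, then $\gamma\le\|u^*\sigma u-\sigma\|_{cb}$.*

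(c) *If $v_2=e^{i\theta x}v_1$, where $x=x^*\in P$, $0<\theta\le\pi/2$ and $d(x,\sigma(A)')\le\kappa\le1$, then $\gamma\le2\sin\kappa\theta$.*

*Proof.* The bounded operators $H\to K\otimes H$ with entries in $M$ form a Hilbert $M$-module. This gives (b) and the upper bound in (a).

Take any common representation $(E,\pi,\xi_1,\xi_2)$. Define partial isometries $W_i:K\otimes H\to E\otimes_MH$ by $\sigma(a)v_ih\mapsto\pi(a)\xi_i\otimes h$, and by $0$ on the orthogonal complement of these vectors. They intertwine the actions of both $A$ and $M'$. Thus $c=W_1^*W_2$ is a contraction in $\sigma(A)'\cap P$, and $\langle\xi_1,\xi_2\rangle=v_1^*cv_2$. This proves (a).

For (c), choose a self-adjoint $y\in\sigma(A)'$ with $\|x-y\|\le\kappa$, and put $w_t=e^{-ity}e^{itx}$. For a unit vector $\zeta$, the curve $w_t\zeta$, $0\le t\le\theta$, lies on the unit sphere and has length at most $\kappa\theta$. Hence $\mathrm{Re}\,w_\theta\ge\cos\kappa\theta$. Since $e^{-i\theta x}\sigma e^{i\theta x}=w_\theta^*\sigma w_\theta$, part (b) and Lemma 3 apply. ∎

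The next lemma uses the idea of Durán, Mata-Lorenzo and Recht [DMR] that minimal lifts exponentiate to minimal curves.

**Lemma 7.** *Let $\sigma:A\to M\subset\mathbb B(H)$ be a \*-homomorphism into a von Neumann algebra, and let $C=\sigma(A)'\cap M$. For a self-adjoint $x\in M\setminus C$, put $\kappa=d(x,\sigma(A)')/d(x,C)$. For each $\theta\in(0,\pi/2]$ there is a pair of \*-homomorphisms $A\to M$ with*
$$\beta=2\sin\tfrac\theta2,\qquad\gamma\le2\sin\kappa\theta.$$

*Proof.* By weak\* compactness, $x$ has a self-adjoint nearest point in $C$. Subtract it and rescale, so that $\|x\|=d(x,C)=1$. Hahn–Banach gives a hermitian functional of norm one that vanishes on $C$ and equals $1$ at $x$. Since $1\in C$, its Jordan decomposition is $\frac12(\rho_+-\rho_-)$ with states $\rho_\pm$. These states agree on $C$ and satisfy $\rho_\pm(x)=\pm1$, so $\rho_\pm((x\mp1)^2)=0$.

For $\rho=\frac12(\rho_++\rho_-)$ and $c\in C$, it follows that $\rho(ce^{i\theta x})=\rho_+(c)\cos\theta$. Also $\|1-e^{i\theta x}\|\le2\sin\frac\theta2$. Apply Lemma 6 with $K=\mathbb C$, $v_1=1$ and $v_2=e^{i\theta x}$. ∎

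The following reduction is standard; compare [H2].

**Lemma 8.** *Let $M$ be a non-injective von Neumann algebra. For each $k$ there is a non-injective tracial algebra $Q$ with $M_k(Q)\prec M$. There are also non-injective algebras $N_1,N_2,\dots$ with $\prod_mN_m\prec M$.*

*Proof.* We first find a non-injective semifinite $L\prec M$. Passing to a central summand, we may assume that $M$ is finite or properly infinite. In the finite case take $L=M$.

Otherwise let $L$ be the continuous core of $M$, which is semifinite. It is the fixed-point algebra of an $\mathbb R$-action on $M\bar\otimes\mathbb B(L^2\mathbb R)\cong M$, and $M$ is the fixed-point algebra of the dual action on $L$ [T, Chapters X and XII]. Averaging with an invariant mean gives $L\prec M\prec L$. In particular, $L$ is not injective.

The projections $e\in L\subset\mathbb B(H)$ of finite trace increase to $1$. If every $eLe$ admitted a conditional expectation $E_e$ from $\mathbb B(eH)$, a pointwise weak\* cluster point of $T\mapsto E_e(eTe)$ would make $L$ injective. So some $eLe$ is non-injective. Discarding its type I part gives a non-injective tracial algebra $N\prec M$ of type II$_1$.

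For each $k$ we have $N\cong M_k(Q)$ for a corner $Q$, which must be non-injective. For the last assertion, take $N_m=e_mNe_m$, where the $e_m$ are orthogonal projections of centre-valued trace $2^{-m}$. ∎

## 5. Proof of Theorem B

### Part (1)

Sufficiency follows from A(3). Let $M$ be non-injective.

**Step 1: two generators.** There is a non-injective tracial algebra $R\subset\mathbb B(H)$, generated by two self-adjoint elements $a,b$, with $M_4(R)\prec M$. This is the generator reduction of Okayasu [O], and we include the argument.

Take $Q$ from Lemma 8 with $k=12$. By a cluster-point argument as above, some finitely generated von Neumann subalgebra of $Q$ is non-injective. Choose one, $Q_0$, with the least number $m$ of self-adjoint generators. The first $m-1$ of them generate an injective algebra with separable predual. Such an algebra is generated by two self-adjoint elements; this is classical, see [O, §2] for sources. Hence $m\le3$.

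Write $Q_0=W^*(h_1,h_2,h_3)$ with self-adjoint contractions $h_j$. Then $R=M_3(Q_0)$ is generated by $a=\mathrm{diag}(h_1,h_2+3,h_3+6)$ and $b=\sum_{i,j}e_{ij}$. The trace-preserving expectation gives $M_4(R)\prec M_{12}(Q)\prec M$.

The *centralizer* of a positive functional $\psi$ is the C\*-algebra $\{z:\psi(zT)=\psi(Tz)\text{ for all }T\}$. We have:

$(\ast)$ *No state on $\mathbb B(H)$ extending $\tau$ has a generating set of $R$ in its centralizer.*

Otherwise, Cauchy–Schwarz and $\|\cdot\|_2$-density would put all of $R$ in the centralizer. The state would be a hypertrace extending $\tau$, and $R$ would be injective [Co].

**Step 2: an extension principle.** Let $A\subset M_n(\mathbb C)$, let $A'$ be its commutant in $M_n(\mathbb B(H))$, and put $P=M_n(R)$ and $C=A'\cap P$. Suppose that
$$d(x,A')=d(x,C)\quad\text{for all self-adjoint }x\in P.\tag{3}$$
Let $v_\pm\in R^n$ be columns such that $m_\pm=v_\pm^*v_\pm$ are invertible and
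$$v_+^*v_-=0,\qquad\tau(v_+^*cv_+)=\tau(v_-^*cv_-)\quad(c\in C).\tag{4}$$
We claim that there are states $\psi_\pm$ on $\mathbb B(H)$ extending $\tau$ with
$$\psi_+(v_+^*yv_+)=\psi_-(v_-^*yv_-)\quad(y\in A').\tag{5}$$

The positive functionals $F_\pm=\tau(v_\pm^*\,\cdot\,v_\pm)$ on $P$ are supported on the orthogonal projections $p_\pm=v_\pm m_\pm^{-1}v_\pm^*$. So $F=F_+-F_-$ is a Jordan decomposition. By (3) and (4), $|F(x)|\le\|F\|\,d(x,A')$ for self-adjoint $x\in P$. Hahn–Banach extends $F$ to a hermitian functional $G$ on $M_n(\mathbb B(H))$, of the same norm, vanishing on $A'$.

Let $G=G_+-G_-$ be its Jordan decomposition. Since $G_+(1)+G_-(1)=\|F\|$, uniqueness of the Jordan decomposition gives $G_\pm|_P=F_\pm$. In particular, $G_\pm(1-p_\pm)=0$. Put
$$\psi_\pm(T)=G_\pm(v_\pm m_\pm^{-1}Tm_\pm^{-1}v_\pm^*).$$
These are states extending $\tau$, and $\psi_\pm(v_\pm^*yv_\pm)=G_\pm(p_\pm yp_\pm)=G_\pm(y)$. This proves (5).

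**Step 3: (3) fails for the diagonal algebra $\mathbb C^3\subset M_3$.** Let $\omega=e^{2\pi i/3}$, and put
$$w_1=1,\qquad w_2=\omega e^{i\varepsilon a},\qquad w_3=\bar\omega e^{i\varepsilon b}.$$
At $\varepsilon=0$, the real-linear map $R_{sa}\oplus R_{sa}\to R$ given by $(k_2,k_3)\mapsto k_2w_2+k_3w_3$ is invertible and sends $(1,1)$ to $-1$. So for small $\varepsilon>0$ there are positive invertible elements $k_1=1,k_2,k_3$ with $\sum_jk_jw_j=0$. For small $\varepsilon>0$, the unitaries $w_2,w_3$ also generate $R$.

The columns $v_+=(k_j^{1/2})_j$ and $v_-=(k_j^{1/2}w_j)_j$ satisfy the hypotheses of Step 2. If (3) held, (5) would give $\psi_+(T)=\psi_-(w_j^*Tw_j)$ for all $T\in\mathbb B(H)$ and all $j$. Then $\psi_+=\psi_-$, and its centralizer contains $w_2,w_3$. This contradicts $(\ast)$.

**Step 4: (3) fails for $M_2\subset M_4$.** Embed $A=M_2$ so that $A'=\{y\oplus y:y\in M_2(\mathbb B(H))\}$. Put $t=\varepsilon(a+ib)$, with $\varepsilon>0$ so small that $\|t\|<1$. Define
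$$s_1=(1-tt^*)^{1/2},\quad s_2=(1-t^*t)^{1/2},\quad W=\begin{pmatrix}s_1&t\\t^*&-s_2\end{pmatrix},\quad k=\begin{pmatrix}s_1^{-1}&0\\0&s_2^{-1}\end{pmatrix}.$$
Then $W$ is a self-adjoint unitary and $\mathrm{Tr}(kW)=0$. Form $v_+\in R^4$ by stacking the two columns of $k^{1/2}$, and form $v_-$ in the same way from $k^{1/2}W$. With $Y=k^{1/2}yk^{1/2}$,
$$v_+^*v_-=\mathrm{Tr}(kW)=0,\qquad v_+^*(y\oplus y)v_+=\mathrm{Tr}\,Y,\qquad v_-^*(y\oplus y)v_-=\mathrm{Tr}(WYW).$$
So the hypotheses of Step 2 hold. If (3) held, (5) would give
$$\psi_+(\mathrm{Tr}\,Y)=\psi_-(\mathrm{Tr}(WYW))\qquad(Y\in M_2(\mathbb B(H))).$$
The centralizer of this functional contains both $M_2(\mathbb C)$ and $WM_2(\mathbb C)W$. It therefore has the form $M_2(Z)$, where $Z$ is a C\*-algebra contained in the centralizer of $\psi_+$. The entries $s_1^2$ and $s_1t$ of $We_{11}W$ lie in $Z$. Hence $t\in Z$, contradicting $(\ast)$.

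**Step 5: conclusion.** For $A=\mathbb C^3$ and $A=M_2$, Lemma 7 now applies in $P\prec M$ with $\kappa<1$. By (1), for every $\theta\in(0,\pi/2]$ there is a pair into $M$ with $\beta=2\sin\frac\theta2$ and $\gamma<2\sin\theta$. Every C\*-algebra of dimension at least $3$, other than $M_2$, has a self-adjoint element with at least three spectral points. Lemma 1(c) completes the proof. ∎

### Part (2)

The WEP passes to matrix algebras, so one direction follows from A(3).

Suppose $B$ lacks the WEP. By Kavruk's theorem [Ka], for some $k$ there are self-adjoint $z_1,\dots,z_5\in D=M_k(B)\subset\mathbb B(H)$ such that the system
$$z_1,z_2<y<z_3,z_4,z_5$$
has a solution $y\in\mathbb B(H)$ but none in $D$. Here $<$ means that the difference is positive and invertible. Fix $m>\max_j\|z_j-y\|$, and put
$$x=\mathrm{diag}(z_1+m,\ z_2+m,\ z_3-m,\ z_4-m,\ z_5-m)\in M_5(D),\qquad C=1_5\otimes D.$$
Then $\|x-1_5\otimes y\|<m\le d(x,C)$.

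Let $\phi_1:M_5\to M_5(D)$ be the inclusion, and let $\phi_2=e^{-itx}\phi_1e^{itx}$ for $t>0$. Both are \*-homomorphisms, so
$$\gamma\le\|\phi_1-\phi_2\|_{cb}\le2t\|x-1_5\otimes y\|.$$

In any common representation, multiplicativity gives $\sigma(a)\xi_i=\xi_i\phi_i(a)$. Thus the contraction $c=\langle\xi_1,\xi_2\rangle$ satisfies $\phi_1(a)c=c\phi_2(a)$, that is, $ce^{-itx}\in C$. In computing $\beta$ we may assume $r=1-\frac12\|\xi_1-\xi_2\|^2\ge0$. Since $\mathrm{Re}\,c\ge r$,
$$d(e^{-itx},C)\le\|1-rc\|\le\sqrt{1-r^2}=\tfrac12f(\|\xi_1-\xi_2\|).$$
Therefore $f(\beta)\ge2d(e^{-itx},C)\ge2tm-O(t^2)$, which exceeds $\gamma$ for small $t$. ∎

## 6. Proof of Theorem C

**Lemma 9.** *Let $M$ be non-injective and $k\ge1$. There is a tracial algebra $Q$ with $M_k(Q)\prec M$ and the following property. For every faithful normal representation $Q\subset\mathbb B(H)$ and every $\varepsilon>0$, there are an even $n$, unitaries $u_1,\dots,u_n\in Q$, and operators $0\le y_j\le1$ on $H$ with*
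$$\sum_ju_j=0,\qquad\frac1n\sum_jy_j\le\varepsilon,\qquad\frac1n\sum_ju_j^*(1-y_j)u_j\le\varepsilon.\tag{6}$$

*Proof.* Start with $Q$ from Lemma 8. By [H2, Lemma 2.2], a non-injective finite von Neumann algebra has a nonzero central summand containing unitaries with $\|\frac1n\sum_{j=1}^nu_j\otimes\bar u_j\|_{\min}<1$. Replace $Q$ by that summand. Taking a power of this average, we can make its norm at most $\varepsilon$.

For density operators $\rho,\rho'$ on $H$ and tuples $y=(y_j)$ with $0\le y_j\le1$, put
$$\Phi(y;\rho,\rho')=\frac1n\sum_j\Big(\mathrm{tr}(\rho y_j)+\mathrm{tr}\big(u_j\rho'u_j^*(1-y_j)\big)\Big).$$
The Powers–Størmer inequality gives
$$\min_y\Phi=\frac1n\sum_j\Big(1-\tfrac12\|\rho-u_j\rho'u_j^*\|_1\Big)\le\frac1n\sum_j\mathrm{tr}\big(\rho^{1/2}u_j\rho'^{1/2}u_j^*\big)\le\varepsilon.$$
The function $\Phi$ is affine and weak\* continuous on the compact convex set of tuples $y$, and affine in $(\rho,\rho')$. By the minimax theorem, one tuple $y$ satisfies $\Phi\le\varepsilon$ for all $\rho,\rho'$. This gives both inequalities in (6). Finally, append the pairs $(-u_j,y_j)$ to the list. ∎

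**Proposition 10.** *Let $M$ be non-injective, $0<b\le\sqrt2$ and $g>b$. For some $n$, there is a pair in $\mathrm{UCP}(\mathbb C^n,M)$ with $\beta=b$ and $\gamma<g$.*

*Proof.* Write $b=2\sin\frac\theta2$. Apply Lemma 9 with $k=2$ and $\varepsilon\le\frac14$. Let $A=\mathbb C^n$ be the scalar diagonal matrices in $M_n(Q)$. The columns $v_+=n^{-1/2}(u_j)_j$ and $v_-=n^{-1/2}(1)_j$ are isometries with orthogonal range projections $p_\pm$. Put $x=p_+-p_-$ and $Y=\mathrm{diag}(y_j)\in A'$.

For contractions $S,T$ one has $\|SS^*+TT^*\|\le1+\|S^*T\|$, as is seen from the Gram matrix of the row $(S\ T)$. By (6), both $(1-Y)^{1/2}v_+$ and $Y^{1/2}v_-$ have norm at most $\sqrt\varepsilon$. Hence
$$p_++(1-Y)\le1+\sqrt\varepsilon,\qquad p_-+Y\le1+\sqrt\varepsilon.$$
It follows that $-1-\sqrt\varepsilon\le x-Y\le\sqrt\varepsilon$. So $d(x,A')\le\frac12+\sqrt\varepsilon$.

Apply Lemma 6 to the range algebra $M_2(Q)$, with $K=\mathbb C^{n/2}$ and
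$$v_1=(v_+\ \ v_-),\qquad v_2=e^{i\theta x}v_1=v_1\,\mathrm{diag}(e^{i\theta},e^{-i\theta}).$$
Then $\|v_1-v_2\|=b$. For a contraction $c=\mathrm{diag}(c_j)\in A'\cap M_n(Q)$, the normalized trace of $v_1^*cv_2$ is $\cos\theta\cdot\frac1n\sum_j\tau(c_j)$. Thus $\beta=b$. Also $\gamma\le2\sin((\frac12+\sqrt\varepsilon)\theta)$, which is less than $g$ for small $\varepsilon$. Now use (1). ∎

### A Fock space construction

This adapts the derivation used by Pisier in [P]. Let $\mathcal F$ be the full Fock space over $\ell^2$, with vacuum $\Omega$. Let $l_\alpha,r_\alpha$ be the left and right creation operators for the basis vectors $\delta_\alpha$, and let $\mathcal S=C^*(1,l_\alpha+l_\alpha^*:\alpha\in\mathbb N)$. Each $r_\alpha+r_\alpha^*$ commutes with $\mathcal S$.

Given finitely many operators $w_\alpha=s_\alpha+t_\alpha$ on a Hilbert space, put
$$S=\sum_\alpha r_\alpha\otimes w_\alpha,\qquad Y=\sum_\alpha(r_\alpha+r_\alpha^*)\otimes t_\alpha\in(\mathcal S\otimes1)'.$$
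Then $S-Y=\sum r_\alpha\otimes s_\alpha-\sum r_\alpha^*\otimes t_\alpha$. The $r_\alpha$ are isometries with orthogonal ranges, so
$$\|S-Y\|\le\Big\|\sum s_\alpha^*s_\alpha\Big\|^{1/2}+\Big\|\sum t_\alpha t_\alpha^*\Big\|^{1/2}.\tag{7}$$

Since $\delta_\alpha=(l_\alpha+l_\alpha^*)\Omega$, every $c\in(\mathcal S\otimes1)'$ has equal matrix entries in positions $(\Omega,\delta_\alpha)$ and $(\delta_\alpha,\Omega)$. We call this common entry $c_\alpha$.

**Proposition 11.** *Let $M$ be non-injective, $0<b<\sqrt2$ and $g>0$. There is a pair in $\mathrm{UCP}(C^*(\mathbb F_\infty),M)$ with $\beta=b$ and $\gamma<g$.*

*Proof.* Choose $k$ with $2-2k^{-1/2}>b^2$. Apply Lemma 9 with this $k$ and with $\varepsilon$ so small that $\delta=2\sqrt{k\varepsilon}<g/6$. For $\alpha=(i,j)$, with $i\le k$ and $j\le n$, define operators on $\mathbb C^k\otimes H$ by
$$w_\alpha=n^{-1/2}e_{1i}\otimes u_j,\qquad t_\alpha=n^{-1/2}e_{1i}\otimes y_ju_j,\qquad s_\alpha=w_\alpha-t_\alpha.$$
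Then $\sum w_\alpha^*w_\alpha=1$, so $S$ is an isometry in $\mathbb B(\mathcal F)\bar\otimes M_k(Q)$. By (6), $\sum s_\alpha^*s_\alpha\le\varepsilon$ and $\sum t_\alpha t_\alpha^*\le k\varepsilon$. So (7) gives $\|S-Y\|\le\delta$.

Let $\sigma$ be a \*-homomorphism of $C^*(\mathbb F_\infty)$ onto $\mathcal S\otimes1$. In Lemma 6, take the range algebra $M_k(Q)$, $v_1h=\Omega\otimes h$ and $v_2=Sv_1$.

*Lower bound for $\beta$.* For a contraction $c$ in the relative commutant, $v_1^*cv_2=\sum c_\alpha w_\alpha$ and $\sum c_\alpha^*c_\alpha\le1$. The projection $e=e_{11}\otimes1$ satisfies $ew_\alpha=w_\alpha$. With $\tau$ the normalized trace on $M_k(Q)$,
$$|\tau(v_1^*cv_2)|\le\Big(\sum\|c_\alpha e\|_2^2\Big)^{1/2}\Big(\sum\|w_\alpha\|_2^2\Big)^{1/2}\le\tau(e)^{1/2}=k^{-1/2}.$$
Thus $\beta>b$.

*Upper bound for $\gamma$.* The unitary
$$U=\begin{pmatrix}S&1-SS^*\\0&S^*\end{pmatrix}$$
sends $v_1\oplus0$ to $v_2\oplus0$. The commutators of $\sigma(\cdot)$ with $S$, $S^*$ and $SS^*$ have cb norms at most $2\delta$, $2\delta$ and $4\delta$. Lemma 6(b), applied to $\sigma\oplus\sigma$, gives $\gamma\le6\delta<g$.

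*Adjusting $\beta$.* Put $\psi_t=(1-t)\phi_1+t\phi_2$ for $0\le t\le1$. Then $\gamma(\phi_1,\psi_t)\le\gamma(\phi_1,\phi_2)$: use the actions $\sigma_1\oplus\sigma_1$ and $\sigma_1\oplus\sigma_2$, with the vector $\sqrt{1-t}\,\xi\oplus\sqrt t\,\xi$. The vectors $\sqrt{1-t}\,v_1\oplus\sqrt t\,v_2$ show that $t\mapsto\psi_t$ is $\beta$-continuous. Since $\beta$ is a metric [BS], some $t$ has $\beta(\phi_1,\psi_t)=b$. Now use (1). ∎

*Proof of C(1) and C(2).* The inclusions $\subset$ follow from A(1), A(4) and $\|\phi_1-\phi_2\|_{cb}\le\gamma$. The point $(0,0)$ is clearly attained.

Let $(b,g)$ lie in the stated region, with $b>0$. Take $\prod_mN_m\prec M$ from Lemma 8, and numbers $0<b_m<b$ increasing to $b$. For each $m\ge2$ there is a pair into $N_m$ with $\beta=b_m$ and $\gamma<g$. In case (2) this is Proposition 11. In case (1) it follows from Proposition 10 and Lemma 1(c), since $A$ has a self-adjoint element with infinite spectrum.

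The states $(1,0)$ and $(\cos^2\theta,\sin^2\theta)$ on $\mathbb C^2$ have Bures distance $2\sin\frac\theta2$. So, by Lemma 1(c), $A$ has a pair of states with $\beta=f^{-1}(g)\le b$. By A(3), this pair has $\gamma=g$. Regard it as a pair into $N_1$.

By Lemma 1(b), the product of all these pairs has $(\beta,\gamma)=(b,g)$. Apply (1). ∎

*Proof of C(3).* As $A$ is not nuclear, it has a representation $\pi$ on some $H$ for which $\pi(A)''$, and hence $\pi(A)'$, is not injective [Co, CE]. Lemma 9, with $k=1$, gives a tracial algebra $Q\subset e\pi(A)'e$ and a ucp map $\Phi:\pi(A)'\to Q$ fixing $Q$. Take $u_j,y_j$ as in (6) on $eH$, and extend them by zero to $H$.

Form $S$ and $Y$ from $w_j=n^{-1/2}u_j$ and $t_j=n^{-1/2}y_ju_j$. Put
$$P=(\mathcal S\otimes1)'\subset\mathbb B(\mathcal F\otimes H),\qquad\sigma=1\otimes\pi:A\to P,\qquad C=\sigma(A)'\cap P.$$
Then $Y\in P$, $S\in\sigma(A)'$ and $\|S-Y\|\le2\sqrt\varepsilon$.

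For $c\in C$, the entries $c_j$ lie in $\pi(A)'$. The operator $S-c$ has entry $w_j-c_j$ at $(\delta_j,\Omega)$ and entry $-c_j$ at $(\Omega,\delta_j)$. The Schwarz inequality for $\Phi$ therefore gives
$$1=\Big(\sum\|w_j\|_2^2\Big)^{1/2}\le\Big(\sum\|\Phi(w_j-c_j)\|_2^2\Big)^{1/2}+\Big(\sum\|\Phi(c_j)\|_2^2\Big)^{1/2}\le2\|S-c\|.$$
So $d(Y,C)\ge\frac12-2\sqrt\varepsilon$. Hence the real or the imaginary part $x$ of $Y$ satisfies
$$d(x,C)\ge\tfrac14-\sqrt\varepsilon,\qquad d(x,\sigma(A)')\le2\sqrt\varepsilon.$$
Apply Lemma 7 with $\theta=\pi/2$, and let $\varepsilon\to0$. ∎

## 7. Proof of Theorem D

Let $B$ be the algebra of convergent scalar sequences. Let $A$ consist of the convergent sequences $a=(a_n)$ in $M_2$ whose limit is diagonal. Fix $0<\theta<\pi/2$, and define $\phi_i(a)_n=\langle\zeta_{i,n},a_n\zeta_{i,n}\rangle$ for $i=0,1,2$, where
$$\zeta_{0,n}=(1,0),\qquad\zeta_{1,n}=(\cos\theta,\sin\theta),\qquad\zeta_{2,n}=(\cos\theta,(-1)^n\sin\theta).$$
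These are ucp maps into $B$, because the off-diagonal entries of $a_n$ tend to $0$.

The module $B^2$ shows that $\beta(\phi_0,\phi_1)\le2\sin\frac\theta2$. Conjugation by $\mathrm{diag}(1,(-1)^n)$ is an automorphism of $A$ that fixes $\phi_0$ and exchanges $\phi_1$ and $\phi_2$. By A(1),
$$\gamma(\phi_0,\phi_1)=\gamma(\phi_0,\phi_2)\le2\sin\theta.$$

Take any joint representation of $\phi_1,\phi_2$, and put $g=\|\sigma_1-\sigma_2\|_{cb}$. Write $\langle\cdot,\cdot\rangle_n$ for the $n$th coordinate of the inner product. Let $p\in A$ be the constant sequence $e_{22}$. Let $v^{(n)}\in A$ equal $e_{21}$ at place $n$ and $0$ elsewhere. By the definition of $\phi_1$ and $\phi_2$, the vectors
$$\sigma_1\big(p-\tan\theta\,v^{(n)}\big)\xi\qquad\text{and}\qquad\sigma_2\big(p-(-1)^n\tan\theta\,v^{(n)}\big)\xi$$
are null for $\langle\cdot,\cdot\rangle_n$. In the same semi-inner product, the vectors $\sigma_i(v^{(n)})\xi$ have length $\cos\theta$ and are at distance at most $g$. Therefore
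$$(-1)^n\,\mathrm{Re}\langle\sigma_1(p)\xi,\sigma_2(p)\xi\rangle_n=\tan^2\theta\ \mathrm{Re}\langle\sigma_1(v^{(n)})\xi,\sigma_2(v^{(n)})\xi\rangle_n\ge\tan^2\theta\,\Big(\cos^2\theta-\frac{g^2}2\Big).$$
The sequence $\langle\sigma_1(p)\xi,\sigma_2(p)\xi\rangle\in B$ converges, so the right side cannot be positive. Hence
$$\gamma(\phi_1,\phi_2)\ge\sqrt2\cos\theta,\qquad\text{whereas}\qquad\gamma(\phi_1,\phi_0)+\gamma(\phi_0,\phi_2)\le4\sin\theta.$$
Letting $\theta\to0$ proves the theorem. ∎
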